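\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\problembox}[1]{\begin{center}\fbox{\begin{minipage}{.85\textwidth}#1\end{minipage}}\end{center}}

\title{Hitting and Harvesting Pumpkins by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two vertices joined by $c$ parallel edges form the \emph{$c$-pumpkin}. Joret,
Paul, Sau, Saurabh, and Thomass\'e proved two theorems about it, for every
fixed $c\geq 1$. First, whether $k$ vertices suffice to hit all
$c$-pumpkin-models of a graph can be decided in time $2^{\Oh(k)}n^{\Oh(1)}$.
Second, both hitting and packing these models can be approximated within a
factor $\Oh(\log n)$. We give a short self-contained proof of the two theorems,
deriving both from one isoperimetric inequality for trees in a reduced graph.
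The proof needs no tree-width, protrusion replacement, iterative compression,
or theorem on small minors in dense graphs. The resulting FPT algorithm is
deterministic, has explicit constants, and runs in time $2^{\Oh(k)}n^2$.

\vspace{0.25cm}
\textbf{Keywords:} Graph minors; hitting and packing; single-exponential
algorithm; approximation algorithm; non-separating paths.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For an integer $c\geq 1$, join two vertices by $c$ parallel edges; the result is
called the \emph{$c$-pumpkin}. A graph has it as a minor exactly when the graph
contains a \emph{$c$-pumpkin-model}, that is, two disjoint connected vertex sets
with at least $c$ edges between them. Joret, Paul, Sau, Saurabh, and
Thomass\'e~\cite{JPSST} gave a single-exponential algorithm for hitting these
models, and a logarithmic approximation for hitting and packing them. Their two
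theorems have separate proofs, each relying on substantial outside results. In
this article we obtain both from one elementary argument. No outside result is
used; the references serve for credit and comparison.

\subsection*{FPT algorithms}
The first theorem concerns the following problem, which is \textsc{Vertex Cover}
for $c=1$ and \textsc{Feedback Vertex Set} for $c=2$.

\problembox{$p$-$c$-\textsc{Pumpkin-Hitting}\\
\textit{Instance:} An $n$-vertex graph $G$ and an integer $k\geq 0$, the parameter.\\
\textit{Task:} Find a set of at most $k$ vertices meeting every
$c$-pumpkin-model of $G$, or report that there is none.}

It is solved in~\cite[Theorem~3.10]{JPSST} in time $2^{\Oh(k)}n^{3}$, by
iterative compression and a linear kernel, based on protrusion replacement, for
the compression step. The result was later extended to much larger classes of
problems. Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} treat every finite
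family of connected forbidden minors that includes a planar graph, in
deterministic time $2^{\Oh(k)}n\log^2 n$. They replace protrusions until
solutions are incident with a constant fraction of the edges, and then branch on
the degree sequence. Kim \emph{et al.}~\cite{KLPRRSS} also allow disconnected
minors, using iterative compression, protrusion decompositions, and the finite
index of MSO-definable properties. For $c=2$, on the other hand, no such
machinery is needed: degree arguments alone give the randomized algorithm of
Becker, Bar-Yehuda, and Geiger~\cite{BBG} and the deterministic algorithm of
Cao~\cite{Cao}.

In Section~\ref{sec:fpt} we give an algorithm of this elementary kind for every
$c$ (Theorem~\ref{thm:fpt}). It deals with vertex sets of bounded size that have
at most two neighbors, and when none is left it branches on vertices of large
degree. The plan is that of~\cite{FLMS}. The new point is a short proof that one
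explicit local rule suffices to carry it out.

\subsection*{Approximation algorithms}
The second theorem concerns two optimization problems.

\problembox{\textsc{Minimum $c$-Pumpkin-Hitting}\\
Given a graph $G$, find a smallest vertex set meeting every $c$-pumpkin-model of $G$.}

\problembox{\textsc{Maximum $c$-Pumpkin-Packing}\\
Given a graph $G$, find a largest family of vertex-disjoint subgraphs of $G$
that each have a $c$-pumpkin-minor.}

Both are approximated within a factor $\Oh(\log n)$
in~\cite[Theorem~4.11]{JPSST}, by repeatedly removing a model with $\Oh(\log n)$
vertices from a reduced graph. The difficulty lies in finding that model. This
takes an induction on structures called hedgehogs, several rounds of
contractions, and the theorem of Fiorini, Joret, Theis, and Wood~\cite{FJTW} on
small clique minors. Kim, Lee, and Thilikos~\cite{KLT} build on the same
structural analysis in their constant-factor approximation for weighted hitting.
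The better ratio $\Oh(\log \mathrm{OPT})$ for packing was obtained by
Chatzidimitriou, Raymond, Sau, and Thilikos~\cite{CRST1,CRST2}, who reduce
edge-protrusions by means of a dynamic programming encoding. Cames van
Batenburg, Huynh, Joret, and Raymond~\cite{CHJR} extended this ratio to all
planar minors, using among other tools the grid theorem and~\cite{FJTW}.

In Section~\ref{sec:approx} we reprove the theorem of~\cite{JPSST}
(Theorem~\ref{thm:approx}). With the inequality already established for the FPT
algorithm, a single breadth-first search tree yields the small model.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Graphs}
Graphs are finite and loopless, and parallel edges are allowed. They are counted
with multiplicity, in particular in the degree $\deg(v)$. A vertex set $U$ of
$G$ is \emph{connected} if it is non-empty and $G[U]$ is connected. We write
$N(U)$ for the set of \emph{neighbors} of $U$, the vertices outside $U$ that are
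adjacent to $U$. We write $\partial(U)$ for the number of edges of $G$ with
exactly one end in $U$. Components are regarded as vertex sets. For a tree $T$
in $G$, we put $|T|:=|V(T)|$ and $\partial(T):=\partial(V(T))$.

\subsection*{Minors and models}
The integer $c\geq 1$ is fixed throughout. Constants in the $\Oh$-notation may
depend on $c$, but the degrees of our polynomial running times do not.
\emph{Model} always means $c$-pumpkin-model, and the \emph{size} of a model
$\{A,B\}$ is $|A|+|B|$. A graph without a model is \emph{pumpkin-free}, and so
is a vertex set that induces such a graph. A \emph{hitting set} of $G$ is a set
$X\subseteq V(G)$ such that $G\setminus X$ is pumpkin-free. A \emph{packing} is a
family of disjoint vertex sets, none of them pumpkin-free. Let $\tau(G)$ be the
minimum size of a hitting set and $\nu(G)$ the maximum size of a packing, so that
$\nu(G)\leq\tau(G)$. Our algorithms keep at most $c$ copies of each edge, which
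does not affect the models.

Minors of pumpkin-free graphs are pumpkin-free. Also, a graph is pumpkin-free if
all its blocks are. Indeed, any two edges between the two sets of a model lie on
a common cycle, so all these edges lie in one block, and intersecting the two
sets with this block keeps them connected.

\subsection*{Reduced graphs}
Put
\[
s:=2c^2,\qquad \ell:=s^s,\qquad L:=s\ell,\qquad D:=2cL.
\]
A \emph{bud} is a connected set $K$ with $|K|\leq L$ and $|N(K)|\leq 2$. A graph
is \emph{reduced} if it has no bud. (This differs from the notion of $c$-reduced
graph in~\cite{JPSST}.)

\section{A single-exponential branching algorithm}
\label{sec:fpt}

\subsection*{Overview of the algorithm}
A bud either reveals a model of bounded size or can be replaced with parallel
edges (Lemma~\ref{lem:rule}). In a graph without buds, a connected pumpkin-free
set $U$ satisfies $|U|\leq L\,\partial(U)$ (Lemma~\ref{lem:tree}). So every
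hitting set is incident with a constant fraction of the edges. It must then
contain a constant fraction of some initial segment of the vertices, listed by
non-increasing degree (Lemma~\ref{lem:prefix}), and we branch on that segment.

\subsection*{Pre-processing step}
Our only rule is a bounded-size version of rules \textbf{Z1} and \textbf{Z2}
of~\cite{JPSST}.

\begin{itemize}
\item[\textbf{R}] Let $K$ be a bud of $G$ such that $K\cup N(K)$ is
pumpkin-free. Delete $K$. If $N(K)$ consists of two vertices $u$ and $v$, add
$\gamma$ new edges between them, with $\gamma$ as defined next.
\end{itemize}

Let $\Gamma$ be $G[K\cup\{u,v\}]$ without the edges between $u$ and $v$, and let
$\Gamma^+$ be $\Gamma$ with a single edge $uv$ added. If $\Gamma^+$ has a model,
then $\gamma:=c-1$. Otherwise, $\gamma$ is the largest number of edges of
$\Gamma$ between two disjoint connected sets of $\Gamma$, one containing $u$ and
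the other containing $v$. As $\Gamma$ is connected and pumpkin-free, we have
$1\leq\gamma\leq c-1$ in both cases.

\begin{lemma}
\label{lem:rule}
Let $H$ be obtained from $G$ by rule~\textup{\textbf{R}}. Then every hitting set
of $H$ is a hitting set of $G$, and $\tau(H)=\tau(G)$. Moreover, a packing of $H$
can be turned in polynomial time into a packing of $G$ of the same size.
\end{lemma}

\begin{proof}
We first show that, for every $Y\subseteq V(H)$,
\begin{equation}
\label{eq:equiv}
H[Y]\text{ has a model}\iff G[Y\cup K]\text{ has a model}.
\end{equation}
Suppose that no path of $G[Y]$ joins two distinct vertices of $N(K)$. Then each
block of $G[Y\cup K]$ lies in $G[Y]$ or in $G[K\cup N(K)]$, and each block of
$H[Y]$ lies in $G[Y]$ or is formed by the $\gamma<c$ new edges. So each side
of~\eqref{eq:equiv} holds exactly when $G[Y]$ has a model.

We may thus assume that $N(K)=\{u,v\}$ with $u\neq v$, and that $G[Y]$ has a
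$u$--$v$ path. If $\Gamma^+$ has a model, shrink this path to one edge. This
shows that $\Gamma^+$ is a minor of $G[Y\cup K]$ and, since $\gamma=c-1$, that
the $c$-pumpkin is a minor of $H[Y]$. So both sides of~\eqref{eq:equiv} hold.

Assume now that $\Gamma^+$ is pumpkin-free. Contracting the two sets that define
$\gamma$ shows that $H[Y]$ is a minor of $G[Y\cup K]$, which gives one
implication. For the other, let $\{A,B\}$ be a model of $G[Y\cup K]$. If both
$A$ and $B$ meet $\{u,v\}$, then their intersections with $\Gamma$ and with
$G[Y]$ are connected. Hence at most $\gamma$ of the $A$--$B$ edges lie in
$\Gamma$, and $\{A\cap Y,B\cap Y\}$ is a model of $H[Y]$. Otherwise, say, $B$
avoids $u$ and $v$, so that $B\subseteq K$ or $B\subseteq Y\setminus\{u,v\}$. The
first case is impossible, since $\{A\cap V(\Gamma),B\}$ would be a model of
$\Gamma^+$. In the second, $\{A\cap Y,B\}$ is a model of $H[Y]$. (In both cases
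an added edge $uv$ keeps what remains of $A$ connected.) This
proves~\eqref{eq:equiv}.

By~\eqref{eq:equiv}, the hitting sets of $H$ are precisely the hitting sets of
$G$ that avoid $K$. If a hitting set $X$ of $G$ meets $K$, replace $X\cap K$ with
one vertex of $N(K)$, or with nothing if $N(K)=\emptyset$. The resulting set $X'$
is no larger, and $H\setminus X'$ is a subgraph of $G\setminus X$. Thus
$\tau(H)=\tau(G)$. Finally, at most one member of a packing of $H$ contains both
ends of the new edges. Adding $K$ to this member, if it exists, gives a packing
of $G$ by~\eqref{eq:equiv}.
\end{proof}

\subsection*{An isoperimetric inequality}
We start with sets of bounded size. The next lemma is a local form of the fact
that large $3$-connected graphs have large pumpkin minors, which follows
from~\cite{OOT}. Its proof adapts the idea of Tutte's non-separating induced
paths~\cite{Tutte}.

\begin{lemma}
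\label{lem:local}
Let $G$ be reduced, and let $Q$ be a connected pumpkin-free set with $|Q|\leq L$
and $\partial(Q)<2c$. Then $|Q|\leq\ell$.
\end{lemma}

\begin{proof}
It suffices to show that $G[Q]$ has maximum degree less than $s$ and diameter at
most $s$, since then $|Q|\leq\sum_{i=0}^{s}(s-1)^i\leq s^s$.

Call a connected set $A\subseteq Q$ \emph{good} if every component of
$G[Q\setminus A]$ has a neighbor outside $Q$. There are then at most
$\partial(Q)$ such components, and $A$ sends at most $c-1$ edges to each of them,
because $Q$ is pumpkin-free. It also sends at most $\partial(Q)$ edges out of
$Q$. Hence every good set $A$ satisfies
\begin{equation}
\label{eq:good}
\partial(A)\leq c\,\partial(Q)<s.
\end{equation}
Every singleton $\{x\}\subseteq Q$ is good, as a component of
$G[Q\setminus\{x\}]$ with no neighbor outside $Q$ would be a bud. This bounds the
degrees.

For the diameter, take distinct $x,y\in Q$. Since $Q$ is good, there is an
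inclusion-wise minimal good set $A$ containing $x$ and $y$. Let $P$ be an
$x$--$y$ path in $G[A]$, and let $Z$ be the set of vertices of
$A\setminus\{x,y\}$ that have a neighbor in $V(G)\setminus A$.

Every $z\in Z$ separates $x$ from $y$ in $G[A]$, and in particular lies on $P$.
Indeed, suppose that one component $A'$ of $G[A\setminus\{z\}]$ contains both $x$
and $y$. The set $A\setminus A'$ is connected and contains $z$, which has a
neighbor either outside $Q$ or in a component of $G[Q\setminus A]$. So every
component of $G[Q\setminus A']$ has a neighbor outside $Q$. Thus $A'$ is good,
contrary to the minimality of $A$.

Next, $A=Z\cup\{x,y\}$. Otherwise, let $K$ be a component of
$G[A\setminus(Z\cup\{x,y\})]$. By the definition of $Z$, we have
$N(K)\subseteq Z\cup\{x,y\}\subseteq V(P)$. As $K$ is not a bud, it has three
neighbors $z_1,z_2,z_3$, in this order along $P$. Then $z_2\in Z$, yet rerouting
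$P$ through $K$ between $z_1$ and $z_3$ gives an $x$--$y$ walk in $G[A]$ that
avoids $z_2$. This is a contradiction.

By~\eqref{eq:good} we get $|A|=|Z|+2\leq\partial(A)+2\leq s+1$, so $P$ has at
most $s$ edges.
\end{proof}

A tree $T\subseteq G$ is \emph{narrow} if, for every edge $e$ of $T$, fewer than
$c$ edges of $G$ join the two components of $T\setminus e$. Every tree whose
vertex set is pumpkin-free is narrow. The following lemma is the source of both
theorems. Splitting a tree until each part has a sink, and then looking at the
components around that sink, is a device from the proof
of~\cite[Lemma~3.5]{JPSST}.

\begin{lemma}
\label{lem:tree}
Let $T$ be a narrow tree in a reduced graph $G$. Then
\[
|T|\leq L\,\partial(T),
\]
or else a model of size at most $L$ in $G[V(T)]$ can be found in polynomial time.
\end{lemma}

\begin{proof}
If $|T|\leq\ell$, the inequality holds because $V(T)$ is not a bud. Otherwise,
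delete edges of $T$ one at a time, for as long as this can be done with all
components keeping more than $\ell$ vertices. Let $Q_1,\dots,Q_p$ be the
components of the final forest.

Consider one of them, say $Q$. Each edge of the tree $T[Q]$ has a side with at
most $\ell$ vertices; orient the edge away from such a side. Some vertex $q\in Q$
has no outgoing edge. The components of $T[Q\setminus\{q\}]$, which we call
\emph{branches}, then have at most $\ell$ vertices each.

Every component $K$ of $G[Q\setminus\{q\}]$ is a union of branches. If $K$
contains at least $c$ branches, we can greedily choose $c$ of them whose union is
connected. This union and $\{q\}$ form a model of size at most $c\ell+1\leq L$,
and we are done. So assume that $|K|\leq(c-1)\ell$ for every $K$. Not being a
bud, each $K$ has a neighbor outside $Q$. Hence there are at most $\partial(Q)$
such components, and there is at least one since $|Q|>1$. Therefore
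\begin{equation}
\label{eq:piece}
|Q|\leq 1+(c-1)\ell\,\partial(Q)\leq c\ell\,\partial(Q).
\end{equation}
If $\partial(Q)<2c$, this gives $\ell<|Q|\leq L$. Then $G[Q]$ has a model by
Lemma~\ref{lem:local}, and we find one by exhaustive search.

We may thus assume that every $Q_i$ satisfies~\eqref{eq:piece} and
$\partial(Q_i)\geq 2c$. Let $\sigma:=\sum_i\partial(Q_i)$, so that
$\sigma\geq 2cp$. An edge of $G$ between two different sets $Q_i$ joins the two
components of $T\setminus e$ for one of the $p-1$ deleted edges $e$. As $T$ is
narrow, there are at most $(c-1)(p-1)$ such edges. Hence
\[
\sigma\leq\partial(T)+2(c-1)p\leq\partial(T)+\Bigl(1-\frac1c\Bigr)\sigma,
\]
and so $\sigma\leq c\,\partial(T)$. Summing~\eqref{eq:piece} now gives
$|T|\leq c\ell\sigma\leq L\,\partial(T)$.
\end{proof}

\subsection*{Final algorithm}
The inequality tells us where to look for a solution.

\begin{lemma}
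\label{lem:prefix}
Let $G$ be a non-empty reduced graph, with its vertices $v_1,\dots,v_n$ listed by
non-increasing degree. For every hitting set $X$ there is an integer $j\geq 1$
such that $X$ contains at least $j$ vertices $v_i$ with $i\leq Dj$.
\end{lemma}

\begin{proof}
Let $w:=\sum_{x\in X}\deg(x)$. Consider a component $C$ of $G\setminus X$ and a
spanning tree $T$ of $G[C]$. Since $C$ is pumpkin-free, $T$ is narrow and
Lemma~\ref{lem:tree} gives $|C|\leq L\,\partial(C)$. Every edge of $G[C]$ joins
the two components of $T\setminus e$ for some edge $e$ of $T$. So $G[C]$ has at
most $(c-1)|C|\leq(c-1)L\,\partial(C)$ edges. The numbers $\partial(C)$ sum to at
most $w$, and at most $w$ edges are incident with $X$. Thus $|E(G)|\leq cLw$,
that is,
\begin{equation}
\label{eq:degrees}
\sum_{i=1}^{n}\deg(v_i)\leq Dw.
\end{equation}

Suppose that the lemma fails for $X$. Then $n>D|X|$, and for $j=1,\dots,|X|$ the
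$j$-th vertex of $X$ in the list comes after $v_{Dj}$. Its degree is therefore at
most that of each of the $D$ vertices $v_{D(j-1)+1},\dots,v_{Dj}$. Summing over
$j$ gives $Dw\leq\sum_{i\leq D|X|}\deg(v_i)$. This
contradicts~\eqref{eq:degrees}, because $\{v_n\}$ is not a bud and so
$\deg(v_n)>0$.
\end{proof}

\begin{theorem}
\label{thm:fpt}
For each fixed $c\geq 1$, there is a deterministic algorithm that solves
$p$-$c$-\textsc{Pumpkin-Hitting} in time $\Oh((9D)^k n^2)=2^{\Oh(k)}n^2$.
\end{theorem}

\begin{proof}
On input $(G,k)$, proceed as follows.
\begin{enumerate}
\item If $G$ is empty, return $\emptyset$. Otherwise look for a bud $K$. If one
is found and $K\cup N(K)$ is pumpkin-free, apply rule~\textbf{R} and repeat this
step.
\item If the last search found a bud $K$, list the vertices of $G$ starting with
those of $K\cup N(K)$. If it found none, list them by non-increasing degree.
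\item For each $j\in\{1,\dots,k\}$ and each set $Y$ of $j$ vertices in positions
at most $Dj$ of the list, recurse on $(G\setminus Y,k-j)$. If some call returns a
set $X'$, return $X'\cup Y$. If none does, report that there is no solution.
\end{enumerate}
Step~1 is safe by Lemma~\ref{lem:rule}, so every set returned is a hitting set of
size at most $k$. Conversely, let $X$ be a hitting set of size at most $k$ of the
graph that reaches Step~2. For some $j\geq 1$, it contains a set $Y$ of $j$
vertices in positions at most $Dj$. If there is no bud, this is
Lemma~\ref{lem:prefix}. Otherwise it holds with $j=1$, because $K\cup N(K)$
contains a model and has at most $L+2\leq D$ vertices. By induction on $k$, the
call on $(G\setminus Y,k-j)$ returns a set. The algorithm is therefore correct.

It remains to bound the running time. Let $t(k)$ be the maximum total number of
calls for parameter $k$. As $\binom{Dj}{j}\leq(3D)^j$, we have $t(0)=1$ and
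\[
t(k)\leq 1+\sum_{j=1}^{k}(3D)^j\,t(k-j).
\]
Since $\sum_{j\geq1}3^{-j}=1/2$, induction gives $t(k)\leq(9D)^k$.

Store for each vertex its neighbors and the corresponding edge multiplicities.
Every vertex of a bud has at most $L+1$ neighbors. There are only $\Oh(n)$
connected sets made of at most $L$ such vertices, and a search of bounded depth
from each vertex lists them in total time $\Oh(n)$. Testing $K\cup N(K)$ and
computing $\gamma$ are exhaustive searches on at most $L+2$ vertices. So each of
the at most $n+1$ rounds of Step~1 takes time $\Oh(n)$. Sorting the vertices and
copying the graph take time $\Oh(n^2)$. Each call thus costs $\Oh(n^2)$.
\end{proof}

\section{A logarithmic approximation for hitting and packing}
\label{sec:approx}

In Section~\ref{sec:small} we apply Lemma~\ref{lem:tree} a second time, to find a
model of logarithmic size. The approximation algorithm follows in
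Section~\ref{sec:consequences}.

\subsection{Small models in reduced graphs}
\label{sec:small}
We imitate the classical proof that graphs of minimum degree three have short
cycles. Breadth-first search was already used to find small pumpkins
in~\cite{CRST1}, with large edge-protrusions as the obstacle to exponential
growth.

\begin{lemma}
\label{lem:small}
In a non-empty reduced graph $G$ on $n$ vertices, a model of size $\Oh(\log n)$
can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $r:=cL(\lfloor\log_2 n\rfloor+1)$. Take a breadth-first search tree from any
vertex, and for $0\leq i\leq r$ let $T_i$ be its subtree on the vertices of depth
at most $i$.

Suppose that some $T_i$ is not narrow. Choose an edge $e$ of $T_i$ and $c$ edges
of $G$ joining the two components of $T_i\setminus e$. In each of the two
components, take the union of the tree paths from the end of $e$ to the ends of
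these $c$ edges. The two unions form a model of size at most $2c(2r+1)$.

Otherwise, apply Lemma~\ref{lem:tree} to each $T_i$. If this produces no model,
then $|T_i|\leq L\,\partial(T_i)$ for all $i\leq r$. For $i<r$, every edge
leaving $V(T_i)$ ends at a vertex of depth $i+1$. Such a vertex is a leaf of the
narrow tree $T_{i+1}$, so it receives fewer than $c$ of these edges. Hence
\[
|T_i|\leq L\,\partial(T_i)\leq cL\,\bigl(|T_{i+1}|-|T_i|\bigr).
\]
It follows that $|T_r|\geq\bigl(1+\frac{1}{cL}\bigr)^{r}\geq 2^{r/(cL)}>n$, which
is impossible.
\end{proof}

\subsection{Algorithmic consequences}
\label{sec:consequences}
We finish with the greedy scheme of~\cite{JPSST}.

\begin{theorem}
\label{thm:approx}
For each fixed $c\geq 1$, there is a polynomial-time algorithm that, given an
$n$-vertex graph $G$, returns a hitting set $X$ and a packing $\mathcal{M}$ with
$|X|\leq\Oh(\log n)\cdot|\mathcal{M}|$. In particular, it is an
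$\Oh(\log n)$-approximation algorithm for both \textsc{Minimum
$c$-Pumpkin-Hitting} and \textsc{Maximum $c$-Pumpkin-Packing}.
\end{theorem}

\begin{proof}
If $G$ is empty, return $X=\mathcal{M}=\emptyset$. Otherwise look for a bud $K$.
If one is found and $K\cup N(K)$ is pumpkin-free, apply rule~\textbf{R} and
recurse. Lemma~\ref{lem:rule} carries both outputs back to $G$ without changing
their sizes.

In the remaining cases we have a set $M$ of $\Oh(\log n)$ vertices that contains
a model. It is $K\cup N(K)$ if a bud was found, and it is given by
Lemma~\ref{lem:small} if not. Recurse on $G\setminus M$ to obtain $X'$ and
$\mathcal{M}'$, and return the hitting set $X:=X'\cup M$ and the packing
$\mathcal{M}:=\mathcal{M}'\cup\{M\}$.

Every step removes a vertex, so the running time is polynomial. The hitting set
grows only when the packing gains a member, and then by $\Oh(\log n)$ vertices.
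This proves the bound on $|X|$. Both approximation ratios follow from
$|\mathcal{M}|\leq\nu(G)\leq\tau(G)\leq|X|$.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

The base of the exponential in Theorem~\ref{thm:fpt} is
$9D=18c\,(2c^2)^{2c^2+1}$. The only step that loses more than a polynomial in $c$
is the degree--diameter count in Lemma~\ref{lem:local}. If that lemma holds with
$\ell$ polynomial in $c$, then the same algorithm has a base polynomial in $c$.

The proof is short because of a feature special to pumpkins: every tree in a
pumpkin-free graph is narrow, so an arbitrary spanning tree does the work of a
tree decomposition. For the same reason it does not recover the results
of~\cite{FLMS,KLPRRSS,CHJR} on general planar minors. Nor does it give the ratio
$\Oh(\log\mathrm{OPT})$ of~\cite{CRST2}, and it would be interesting to know
whether that ratio has an equally elementary proof.

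\end{document}
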